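\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{The excluded minors for the Edmonds--Johnson property\\ of graphic matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gerards and Schrijver conjectured that two matrices are the only excluded minors for the Edmonds--Johnson property among totally half-modular matrices. Del Pia recently found a third one and asked for the complete list. His matrix is graphic, in the sense that its rows and the unit vectors represent the cycle matroid of a graph. We determine the complete list for graphic matrices. It consists of three matrices, of sizes $3\times3$, $5\times6$ and $5\times7$. In particular, we characterize the Edmonds--Johnson property for the transposes of network matrices in which any set of columns is multiplied by $2$. The proof rounds a point of the Chv\'atal closure to a random integral potential on a graph, and combines such roundings across separations of order at most three.
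\end{abstract}

\section{Introduction}\label{sec:intro}

An integral matrix $A$ with $n$ columns and integral vectors $b,c,l,u$ define a polyhedron
\begin{equation}\label{eq:P}
P=\{x\in\R^n:\ b\le Ax\le c,\ l\le x\le u\}.
\end{equation}
If $w$ is integral and $wx\le\delta$ holds on $P$, then the cut $wx\le\lfloor\delta\rfloor$ holds on $P_I:=\operatorname{conv}(P\cap\Z^n)$. Adding all these cuts to $P$ gives its \emph{Chv\'atal closure} $P'$. We say that $A$ has the \emph{Edmonds--Johnson property} (\emph{EJ property}) if $P'=P_I$ for every choice of $b,c,l,u$.

The name comes from the theorem of Edmonds and Johnson~\cite{EJ} that this holds when each column of $A$ has $\ell_1$-norm at most $2$. Gerards and Schrijver~\cite{GS} characterized the property when each row has $\ell_1$-norm at most $2$. Conforti, Gerards and Zambelli~\cite{CGZ} and Del Pia and Zambelli~\cite{DZ} established it for totally unimodular matrices with two nonzero entries per row in which some columns are multiplied by $2$. Further classes are treated in~\cite{AKPP,DMZ}.

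The usual setting for the problem is that of \emph{totally half-modular} (\emph{THM}) matrices, the integral matrices whose nonsingular square submatrices have half-integral inverses~\cite{AK}. The \emph{minors} of a matrix arise by deleting, permuting and negating rows and columns, by halving even rows, and by pivoting on entries equal to $1$. Minors inherit both total half-modularity and the EJ property~\cite[Theorems~2.1 and~2.9]{thesis}. A minor is \emph{proper} if a row or a column has been deleted. A \emph{minimal obstruction} is a THM matrix that lacks the EJ property while all its proper minors have it. Matrices related by pivots, permutations and sign changes are \emph{equivalent}.

Gerards and Schrijver conjectured (see~\cite{thesis,DMZ}) that there are just two minimal obstructions, a $3\times4$ matrix $A_4$ and the first of the matrices
\[
A_3=\begin{pmatrix}1&2&0\\1&2&2\\1&0&2\end{pmatrix},\quad
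A_6=\begin{pmatrix}
0&0&1&-1&0&0\\
0&1&1&0&2&0\\
0&1&0&1&0&2\\
1&0&1&0&2&0\\
1&0&0&1&0&2
\end{pmatrix},\quad
A_7=\begin{pmatrix}
0&0&1&-1&2&-2&2\\
0&1&1&0&2&0&0\\
0&1&0&1&0&2&0\\
1&0&1&0&2&0&0\\
1&0&0&1&0&2&0
\end{pmatrix}.
\]
Del Pia~\cite{DP} refuted the conjecture by proving that $A_6$ is a minimal obstruction. He announced two more counterexamples without proof, namely $A_7$ and the matrix $A_6^+$ obtained from $A_6$ by replacing $-1$ with $1$. He asked whether excluding these five matrices forces the EJ property, and whether the number of minimal obstructions is finite at all~\cite[Question~6.1]{DP}.

\subsection*{The characterization}

Let $M(A)$ be the matroid represented by the rows of $A$ and the $n$ unit vectors. We call $A$ \emph{graphic} if $M(A)$ is the cycle matroid of a graph. The arguments of~\cite{DP} rest on the fact that $A_6$ is graphic. We answer both questions for all graphic matrices.

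\begin{theorem}\label{thm:main}
A graphic totally half-modular matrix has the EJ property if and only if it has no minor equal to $A_3$, $A_6$ or $A_7$.
\end{theorem}

\begin{theorem}\label{thm:list}
Up to equivalence, the graphic minimal obstructions are exactly $A_3$, $A_6$ and $A_7$.
\end{theorem}

The transpose of a network matrix is graphic, and after doubling some of its columns it is graphic and THM. This gives the following extension of the theorems of~\cite{CGZ,DZ}.

\begin{corollary}\label{cor:network}
Let $A$ be obtained from the transpose of a network matrix by multiplying some columns by $2$. Then $A$ has the EJ property if and only if it has no minor equal to $A_3$, $A_6$ or $A_7$.
\end{corollary}

The matrices $A_4$ and $A_6^+$ are not graphic. We do not settle the questions of~\cite{DP} for matrices that are not graphic.

\subsection*{Proof ideas}

\paragraph{Parity graphs (Section~\ref{sec:graphs}).} As in~\cite{DP}, we view the rows and bounds as heavy and light edges of a graph. An integral point is then an integral potential whose differences on the light edges are even. We add a third kind of edge, which stands for a heavy and a light edge in series.

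\paragraph{Roundings (Section~\ref{sec:round}).} We strengthen the EJ property to a statement about random potentials, in which the mean and the probability of being odd are prescribed on each edge. It holds when the parity constraints have a common root, and when they lie on one face of a plane graph.

\paragraph{Separations (Section~\ref{sec:reduce}).} Roundings of the two sides of a separation can be combined if they agree in law on the common vertices. For a nonplanar part attached at three vertices, only one pattern of three potentials prevents this. The tight cuts on that pattern produce $A_3$, $A_6$ or $A_7$ as a minor.

\paragraph{Planarity (Section~\ref{sec:planar}).} In the absence of a common root, excluding $A_3$ rules out certain pairs of disjoint paths. The two paths theorem then shows that a smallest counterexample is planar, with all parity constraints on one face.

\medskip
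Section~\ref{sec:proofs} deduces the two theorems, and Section~\ref{sec:open} discusses what is left open.

\section{Parity graphs}\label{sec:graphs}

In this section we translate graphic THM matrices and their minors into graphs. The encoding is the one introduced in~\cite[Section~2]{DP}.

A \emph{potential} on a graph is a vector $\pi\in\R^V$, considered up to an additive constant. We orient the edges arbitrarily and write $\pi(e):=\pi_u-\pi_v$ for $e=uv$. A \emph{weighted graph} is a connected graph whose edges are \emph{heavy} or \emph{light}. The \emph{form} of an edge $e$ is $\pi(e)$ if $e$ is heavy, and $\pi(e)/2$ if $e$ is light. The graph \emph{encodes} $A$ if a linear isomorphism between points $x$ and potentials $\pi$ turns the rows of $A$ and the unit vectors into the forms of the edges, up to sign. If $A$ is integral, the integral points then correspond to the integral potentials that are even on all light edges. The \emph{light components} are the components of the spanning subgraph of light edges.

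\begin{lemma}\label{lem:encode}
An integral matrix is graphic and THM if and only if it is encoded by a weighted graph.
\end{lemma}

\begin{proof}
The proof of~\cite[Proposition~2.4]{DP} applies to every weighted graph and gives the ``if'' part. Let $A$ be graphic and THM. Rational representations of a graphic matroid are unique up to scaling~\cite[Chapter~6]{Oxley}. So the rows and unit vectors become forms $\pm\lambda_e\pi(e)$ on a connected graph, with $\lambda_e>0$. Each of them has half-integral coordinates in every basis of $M(A)$ (see the proof of~\cite[Lemma~3.1]{DP}). For two edges $e,f$ on a common cycle, both $\lambda_e/\lambda_f$ and its inverse occur as such coordinates, up to sign. Hence $\lambda_e/\lambda_f\in\{\frac12,1,2\}$. After rescaling each block, every $\lambda_e$ is $1$ or $\frac12$.
\end{proof}

\begin{lemma}\label{lem:ops}
All integral matrices encoded by a weighted graph are equivalent. Each of the following operations replaces them by minors:
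\begin{enumerate}[label=(\alph*),nosep]
\item contracting an edge that is not a loop;
\item deleting a heavy edge that is not a bridge, or an edge of a cycle of light edges;
\item making light a heavy edge whose ends are in the same light component.
\end{enumerate}
\end{lemma}

\begin{proof}
The unit vectors form a spanning tree. The matrix is integral exactly when this tree contains a spanning tree of every light component, and we call such trees \emph{admissible}. They are the bases of a matroid, so any two are linked by single exchanges. An exchange between two integral matrices is a pivot on an entry $\pm1$.

The edge in (b) is outside some admissible tree, so (b) deletes a row. The edge in (c) is an even row, which is halved. In (a), after applying (c) if possible, the edge is in some admissible tree, and a column is deleted.
\end{proof}

A \emph{parity graph} may also have \emph{parity edges}. A parity edge $uv$ stands for a path from $u$ to $v$ formed by one heavy and one light edge, with a new middle vertex $w$. The order of these two edges does not matter, by the substitution $\pi_w\mapsto\pi_u+\pi_v-\pi_w$. Light edges and parity edges are called \emph{special}. Parity edges are not counted when forming light components. Contracting one half of a parity edge makes it heavy or light. A \emph{minor} of a parity graph is obtained by these conventions and the operations of Lemma~\ref{lem:ops}. A parity graph is \emph{safe} if the matrices it encodes have no minor equal to $A_3$, $A_6$ or $A_7$. Minors of safe graphs are safe.

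The three matrices are encoded by the graphs $G_3$, $G_6$ and $G_7$ of Figure~\ref{fig:graphs}. For the first two see~\cite[Lemmas~2.2 and~4.4]{DP}. For the third, call the variables of $A_7$ $\xi_1,\dots,\xi_7$ and put
\[
\pi_{x_3}=0,\quad \pi_a=-\xi_1,\quad \pi_b=-\xi_2,\quad \pi_{x_1}=\xi_3+2\xi_5,\quad \pi_{x_2}=\xi_4+2\xi_6 .
\]
The middle vertices of $x_1x_3$, $x_2x_3$ and $x_1x_2$ get the values $\xi_3$, $\xi_4$ and $\pi_{x_1}+2\xi_7$.

\begin{figure}[tb]
\centering
\begin{tikzpicture}[scale=0.85,
 v/.style={circle,draw,fill=white,inner sep=1pt,minimum size=15pt,font=\small},
 lt/.style={dashed,line width=0.9pt}, pe/.style={double,double distance=1.5pt}]
\node[v] (p) at (-1,1) {}; \node[v] (q) at (1,1) {};
\node[v] (r) at (-1,-1) {}; \node[v] (s) at (1,-1) {};
\draw[lt] (p)--(q); \draw[lt] (r)--(s);
\draw (p)--(r) (p)--(s) (q)--(r) (q)--(s);
\node at (0,-2.2) {$G_3$};
\begin{scope}[xshift=5cm]
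\node[v] (a) at (-0.9,1.4) {$a$}; \node[v] (b) at (0.9,1.4) {$b$};
\node[v] (x1) at (-1.8,0) {$x_1$}; \node[v] (x3) at (0,0) {$x_3$}; \node[v] (x2) at (1.8,0) {$x_2$};
\node[v] (c) at (-0.9,-1.3) {$c$}; \node[v] (d) at (0.9,-1.3) {$d$};
\draw (a)--(x1) (a)--(x2) (a)--(x3) (b)--(x1) (b)--(x2) (b)--(x3) (x3)--(c) (c)--(d) (d)--(x3);
\draw[lt] (c)--(x1); \draw[lt] (d)--(x2);
\node at (0,-2.2) {$G_6$};
\end{scope}
\begin{scope}[xshift=11cm]
\node[v] (a2) at (-0.9,1.4) {$a$}; \node[v] (b2) at (0.9,1.4) {$b$};
\node[v] (y1) at (-1.8,0) {$x_1$}; \node[v] (y3) at (0,0) {$x_3$}; \node[v] (y2) at (1.8,0) {$x_2$};
\draw (a2)--(y1) (a2)--(y2) (a2)--(y3) (b2)--(y1) (b2)--(y2) (b2)--(y3);
\draw[pe] (y1)--(y3); \draw[pe] (y3)--(y2); \draw[pe] (y1) to[bend right=60] (y2);
\node at (0,-2.2) {$G_7$};
\end{scope}
\end{tikzpicture}
\caption{The three obstructions. Solid edges are heavy, dashed edges are light, and double edges are parity edges.}
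\label{fig:graphs}
\end{figure}

A \emph{model} is a quadruple $(U_1,U_2,V_1,V_2)$ of disjoint connected vertex sets in which each $U_i$ is adjacent to each $V_j$.

\begin{lemma}\label{lem:A3}
Suppose that in some model a special edge joins $V_1$ and $V_2$, no light edge leaves $V_1\cup V_2$, and a light component meets both $U_1$ and $U_2$. Then the graph is not safe.
\end{lemma}

\begin{proof}
The sets $U_1,U_2$ lie in one component $K$ of the graph minus $V_1\cup V_2$. Extend them to a partition of $K$ into connected sets, and add each other component to $V_1$ or $V_2$. Now a light edge joins $U_1$ and $U_2$, and no light edge leaves $K$. Make the given special edge light and all other parity edges heavy. Contracting the four sets and removing loops and parallel edges gives $G_3$.
\end{proof}

\section{Roundings}\label{sec:round}

In this section we define roundable graphs, show that their matrices have the EJ property, and give two classes of roundable graphs. All random potentials take finitely many values.

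The triangles with vertices $(j,j\bmod2)$, $j\in\{k-1,k,k+1\}$, for $k\in\Z$, triangulate the strip $\R\times[0,1]$. So for each $(\zeta,s)$ in the strip there is a unique distribution $\nu(\zeta,s)$ that is supported on three consecutive integers, has mean $\zeta$, and is odd with probability $s$. A \emph{center} of it is an integer $k$ such that the support lies in $\{k-1,k,k+1\}$. Let $\tau(\zeta)$ be the distance from $\zeta$ to $2\Z$. Then $\nu(\zeta,\tau(\zeta))$ is supported on $\lfloor\zeta\rfloor$ and $\lceil\zeta\rceil$. As $s$ moves toward $\tau(\zeta)$, the distribution changes affinely, and mass moves from $k\pm1$ to $k$.

Given closed intervals $I_e\subseteq[0,1]$ on the edges of a graph, put $\omega_e(0):=\max I_e$ and $\omega_e(1):=1-\min I_e$. The \emph{cycle inequalities} (compare~\cite{BM}) are
\begin{equation}\label{eq:cycle}
\sum_{e\in C}\omega_e(\ell_e)\ge1\qquad\text{for every cycle $C$ and all labels $\ell\in\{0,1\}^C$ of odd sum.}
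\end{equation}
A \emph{parity metric} assigns a number $t_{uv}\in[0,1]$ to each pair of vertices, with $t_{uu}=0$, so that the intervals $\{t_{uv}\}$ satisfy~\eqref{eq:cycle} on the complete graph. In particular,
\begin{equation}\label{eq:tri}
|t_{ou}-t_{ov}|\le t_{uv}\le\min\{t_{ou}+t_{ov},\ 2-t_{ou}-t_{ov}\}.
\end{equation}
For a random integral potential $\pi$, the probabilities that $\pi_u-\pi_v$ is odd form a parity metric. Indeed, for labels as in~\eqref{eq:cycle}, some edge of $C$ always has $\pi(e)\not\equiv\ell_e\pmod 2$.

\begin{lemma}\label{lem:extend}
Intervals $I_e$ satisfy~\eqref{eq:cycle} if and only if there is a parity metric with $t_e\in I_e$ for every edge $e$.
\end{lemma}

\begin{proof}
The ``if'' part is immediate. Assume~\eqref{eq:cycle}, and give a labeled walk the weight $\sum\omega_e(\ell_e)$. A closed walk splits into cycles and edges traversed back and forth. Since $\omega_e(0)+\omega_e(1)\ge1$, every closed walk of odd label sum has weight at least $1$. For $u\ne v$, let $d_0$ and $d_1$ be the least weights of $u$--$v$ walks of even and of odd label sum. Then $d_0+d_1\ge1$, so some $t_{uv}\in[0,1]$ has $t_{uv}\le d_0$ and $1-t_{uv}\le d_1$. It lies in $I_e$ for every edge $e=uv$, and adding an edge $uv$ with the interval $\{t_{uv}\}$ preserves~\eqref{eq:cycle}. Repeat this for all pairs.
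\end{proof}

An \emph{instance} on a parity graph is a pair $(z,t)$ of a real potential and a parity metric that vanishes on the light edges. We put $\nu_e:=\nu(z(e),t_e)$. The \emph{interval} $I_e$ of the instance is $\{t_e\}$ if $e$ is special, and the segment between $t_e$ and $\tau(z(e))$ if $e$ is heavy. A \emph{rounding} is a random integral potential $\pi$ such that each $\pi(e)$ has law $\nu(z(e),s)$ for some $s\in I_e$. The graph is \emph{roundable} if every instance has a rounding.

Thus a special edge must have law $\nu_e$. For a heavy edge and a center $k$ of $\nu_e$, the requirement is that
\begin{equation}\label{eq:heavy}
\mathbb{E}\,\pi(e)=z(e),\qquad |\pi(e)-k|\le1,\qquad \Pr[\pi(e)=k]\ge\nu_e(k).
\end{equation}
These conditions are preserved by mixing instances with common centers and mixing their roundings in the same proportions. Also, if $t'$ is a parity metric with $t'_e\in I_e$ for all $e$, then a rounding of $(z,t')$ is a rounding of $(z,t)$.

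The \emph{threshold rounding} of $z$ is $\pi_v:=\lfloor z_v+\theta\rfloor$, with $\theta$ uniform on $[0,1)$. Its law on each edge is $\nu(z(e),\tau(z(e)))$. Hence the numbers $\tau(z_u-z_v)$ form a parity metric.

\begin{lemma}\label{lem:EJ}
An integral matrix encoded by a roundable weighted graph has the EJ property.
\end{lemma}

\begin{proof}
Let $P$ be as in~\eqref{eq:P}, and let $z$ be the potential of a point of $P'$. Each heavy edge $e$ carries two inequalities, of the forms $\pi(e)\ge j$ and $\pi(e)\le j'$. Let $\omega_e(\ell)$ be the minimum of $1$ and the slacks at $z$ of those among them whose right-hand side has parity $\ell$. The corresponding interval $I_e$ consists of the $s$ for which $\nu(z(e),s)$ is supported in $[j,j']$, because each inequality corresponds to an edge of the triangulation of the strip. In particular $\tau(z(e))\in I_e$. For light edges put $I_e:=\{0\}$.

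Consider a cycle and labels as in~\eqref{eq:cycle}, and assume that no term equals $1$. Then every light edge has label $0$, and every heavy edge $e$ has an inequality with slack $\omega_e(\ell_e)$ and right-hand side of parity $\ell_e$. The sum of these inequalities has an odd right-hand side. Its left-hand side is even at every integral point, so its coefficients are even. Halving it and rounding gives a cut, which says that the total slack is at least $1$. This proves~\eqref{eq:cycle}.

Lemma~\ref{lem:extend} now gives an instance $(z,t)$, and we take a rounding $\pi$. It satisfies the bounds on the heavy edges. On a light edge it takes only the even values nearest to $z(e)$ from above and below, so it satisfies those bounds too. Hence $z$ is the mean of a random integral point of $P$.
\end{proof}

The next lemma is a probabilistic form of the theorem of Del Pia and Zambelli~\cite{DZ}. Splitting each variable into two rounded halves is the idea behind the extended formulation used in~\cite{CDEW,CGZ}.

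\begin{lemma}\label{lem:root}
Let the light component $T$, possibly a single vertex, contain an end of every special edge, and let $o\in T$. Then every instance has a rounding in which $\pi_o=0$, each $\pi_v$ has law $\nu(z_v-z_o,t_{ov})$, and all $\pi_v$ are nondecreasing functions of one random variable.
\end{lemma}

\begin{proof}
Assume $z_o=0$ and write $t_v:=t_{ov}$. With $\theta$ uniform on $[0,1)$, let
\[
m_v^\pm:=\frac{z_v\pm t_v}{2},\qquad \pi_v:=\lfloor m_v^-+\theta\rfloor+\lfloor m_v^++\theta\rfloor .
\]
Then $\pi_v$ has mean $z_v$, takes at most three consecutive values, and is odd with probability $t_v$.

We check~\eqref{eq:heavy} for an arbitrary edge $e=uv$. Replacing $(z_u,t_u,t_e)$ by $(z_u+1,1-t_u,1-t_e)$ preserves~\eqref{eq:tri} and shifts $\pi_u$ and $\nu_e$ by $1$. So we may assume that $0$ is a center of $\nu_e$, which means $|z(e)|\le t_e$. By~\eqref{eq:tri}, $m_u^-\le m_v^+$ and $m_u^+\le m_v^-+1$. Hence $\pi(e)\le1$, and symmetrically $\pi(e)\ge-1$. Moreover,
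\[
\Pr[\pi(e)\ne0]\le|m_u^--m_v^-|+|m_u^+-m_v^+|=\max\{|z(e)|,|t_u-t_v|\}\le t_e .
\]
Finally, if $u\in T$, then $t_u=0$ and $t_e=t_v$ in the original instance. So $\pi(e)$ is odd with probability $t_e$, and its law is $\nu_e$.
\end{proof}

\begin{lemma}\label{lem:face}
A plane parity graph whose special edges all lie on the outer face is roundable.
\end{lemma}

\begin{proof}
Let $k_e$ be a center of $\nu_e$. Take variables $\alpha_e,\beta_e\in[0,1]$ and put $y_e:=k_e+\alpha_e-\beta_e$. Require that the signed sum of the $y_e$ around each bounded face is $0$, and that $\alpha_e+\beta_e\le1$ for each special edge. Every column of this system has $\ell_1$-norm at most $2$. By the theorem of Edmonds and Johnson~\cite{EJ} (see also~\cite[Lemma~3.1]{DP}), its integer hull is obtained by adding the following cuts. Whenever a set of its inequalities sums to an inequality with even coefficients and odd right-hand side, their total slack $\sigma$ is at least $1$.

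The point $\alpha_e=\nu_e(k_e+1)$, $\beta_e=\nu_e(k_e-1)$ satisfies the system, and we show that it satisfies each cut. Write $\sigma=\sigma_0+\sum_e\sigma_e$, where $\sigma_0$ comes from the faces and $\sigma_e$ from the inequalities that involve only $\alpha_e,\beta_e$. At all integral points, $\sigma$ is odd and $\sigma_0\equiv\sum_{e\in D}y_e\pmod 2$, where $D$ is a fixed edge-disjoint union of cycles. So there are labels $\ell_e\in\{0,1\}$ of odd total sum with $\sigma_e\equiv y_e+\ell_e$ for $e\in D$ and $\sigma_e\equiv\ell_e$ for $e\notin D$.

At our point $\sigma_0=0$, and $\sigma_e$ is the $\nu_e$-average of its values at $(0,1),(0,0),(1,0)$, which are nonnegative integers. If $\ell_e=1$ for some $e\notin D$, then $\sigma_e\ge1$. Otherwise some cycle of $D$ has odd label sum, and $\sigma\ge1$ follows from~\eqref{eq:cycle} for $t$.

Hence the point is the mean of a random integral solution, and $y_e=\pi(e)$ for a random integral potential $\pi$. We have $\Pr[y_e=k_e\pm1]\le\nu_e(k_e\pm1)$, with equality for special edges. So $\pi$ is a rounding.
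\end{proof}

\section{Separations}\label{sec:reduce}

This section and the next prove the following theorem.

\begin{theorem}\label{thm:round}
Every safe parity graph is roundable.
\end{theorem}

Suppose not. Among all counterexamples choose $G$ with the fewest vertices, then the fewest edges, then the fewest special edges. Fix an instance $(z,t)$ on $G$ without a rounding.

A \emph{separation} $(X,Y)$ is a pair of edge-disjoint subgraphs with union $G$. Their common vertices are the \emph{terminals}, and the other vertices are \emph{inner}. If roundings on $X$ and on $Y$ give the same joint law to the differences between the terminals, they can be coupled to form a rounding on $G$.

\begin{lemma}\label{lem:basic}
The graph $G$ is simple, each light component induces a tree, and no edge cut consists only of special edges.
\end{lemma}

\begin{proof}
Loops can be deleted. Of several parallel edges it suffices to keep one, light if possible and otherwise special if possible. So $G$ is simple. We use the following observation twice. If an instance $(z',t')$ on $G$ has $t'_e=0$ and $z'(e)\in2\Z$ for some edge $e$, then it has a rounding. Indeed, shift one end of $e$ by an even integer to get $z'(e)=0$, round on $G/e$, and shift back.

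Suppose that the ends of an edge $e$ are joined by a path of other light edges. Then $t_e=0$, and $G-e$ has a rounding $\pi$. Choose $k\in\Z$ with $2k\le z(e)\le2k+2$. Consider the distributions on the support of $\pi$ under which the mean of $\pi(e)$ is in $[2k,2k+2]$. They form a polytope that contains the law of $\pi$. Each vertex of this polytope is a point mass, or gives $\pi(e)$ the mean $2k$ or $2k+2$. In both cases the instance formed by its means and odd probabilities has a rounding on $G$, constant on $e$ with value $2k$ or $2k+2$. Mixing these roundings gives a rounding of $(z,t)$, a contradiction.

Suppose that all edges leaving a nonempty proper vertex set $S$ are special. Fix centers of their laws, and add $\lambda$ to $z$ on $S$. The values of $\lambda$ for which these remain centers form a compact interval containing $0$, on which the laws depend affinely on $\lambda$. At each end of the interval, some edge $e$ leaving $S$ has its law supported on two consecutive integers. If $e$ is light, the observation applies. If $e$ is a parity edge, making it heavy does not change the requirement on $e$ and lowers the number of special edges. So both extreme instances have roundings, and we mix them, a contradiction.
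\end{proof}

\begin{lemma}\label{lem:3conn}
The graph $G$ is $3$-connected.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:face}, $G$ has at least four vertices. It has no cut vertex, since the two sides would be smaller minors. Let $(X,Y)$ be a separation with terminals $u,v$ and inner vertices on both sides. Let $e_Y$ be a new edge $uv$. We make it light if $Y$ has a light $u$--$v$ path, heavy if $Y$ has no special edge, and a parity edge otherwise. Define $e_X$ in the same way.

We claim that $X+e_Y$ is a minor of $G$. In the first two cases, contract $Y$ to two vertices. In the third, replace the parity edges of $Y$ by their paths, and let $T_u\ne T_v$ be the light components of $u$ and $v$ in $Y$. Choose a light edge $g$ of $Y$, incident with a terminal if possible. By symmetry we may assume that $g$ is incident with $u$ or that $T_v=\{v\}$. By $2$-connectivity, $Y$ has a path from $u$ to $v$ through $g$, and this path passes $g$ before meeting $T_v$. Let $K$ be the component of $Y-T_v$ that contains $u$. Split $K$ into two connected sets, which contain the parts of the path before and after $g$, up to its first vertex in $T_v$. Contract these two sets and $Y-K$. No light edge leaves $K$ in $Y$, so deleting surplus edges leaves a light and a heavy edge in series. This proves the claim.

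Hence $(z,t)$ has roundings on $X+e_Y$ and on $Y+e_X$. If $e_X$ and $e_Y$ are special, both give $\pi_u-\pi_v$ the same law, and we combine them. Otherwise, say $Y$ has no special edge. In the rounding on $X+e_Y$, the law of $\pi_u-\pi_v$ is a mixture of $\nu(\zeta,t_{uv})$ and $\nu(\zeta,\tau(\zeta))$, where $\zeta=z_u-z_v$. On $Y$, the first law is realized by Lemma~\ref{lem:root} with $o=v$, and the second by the threshold rounding. Mixing these, we can again combine the two sides.
\end{proof}

\begin{lemma}\label{lem:triple}
There is no separation $(X,Y)$ with three terminals, all in one light component of $G$, such that each side has an inner vertex and can be contracted onto a triangle on the terminals.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ops}, adding a light triangle on the terminals to either side gives a smaller minor of $G$, which has a rounding. In each rounding, the three half-differences around the triangle sum to $0$, and each takes at most two consecutive values. So they range over affinely independent points, and their joint law is determined by their means. Hence the two roundings can be combined.
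\end{proof}

A \emph{piece} is a side $Y$ of a separation with three terminals such that $Y$ has an inner vertex and no edge between terminals. By $3$-connectivity, each component formed by its inner vertices is adjacent to all three terminals. A piece is \emph{flat} if it can be drawn in a disk with the terminals on the boundary. We use the tripod theorem~\cite{RS},~\cite[Section~3]{RST}: \emph{a piece of a $3$-connected graph that is not flat has a $K_{2,3}$ minor in which the three branch sets on the larger side contain the three terminals.}

The next lemma is the only place where $A_6$ and $A_7$ arise.

\begin{lemma}\label{lem:clean}
Every piece without special edges is flat.
\end{lemma}

\begin{proof}
Let $Y$ be a counterexample, with terminals $x_1,x_2,x_3$ and other side $X$. By the tripod theorem, $G$ has a minor $X^*$ formed by $X$ and two new vertices $a,b$, joined to the three terminals by heavy edges. Contracting $ax_1$ and $bx_2$ gives a minor $X'$ formed by $X$ and a heavy triangle. Let $p_i$ be the edge of this triangle opposite to $x_i$, and put $\tau_i:=\tau(z(p_i))$.

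Give each edge of $X$ its interval from the instance $(z,t)$. Give $p_i$ the segment between $\tau_i$ and a number $s_i$, which is itself between $\tau_i$ and $t_{p_i}$. Choose the $s_i$ so that~\eqref{eq:cycle} holds on $X'$ and $\sum_i|s_i-\tau_i|$ is minimum. This is possible because $s_i=t_{p_i}$ is feasible. By Lemma~\ref{lem:extend} and the minimality of $G$, there is a random integral potential $\pi$ on $X'$ such that each $\pi(e)$ has law $\nu(z(e),s)$ for some $s$ in the interval of $e$.

Around the triangle, the three differences sum to $0$, and each takes at most three consecutive values. So, up to a translation and additive constants, the values of $(\pi_{x_1},\pi_{x_2},\pi_{x_3})$ lie in one of the sets $H$, $D$ and $-D$, where
\[
H:=\{0,\pm e_1,\pm e_2,\pm e_3\},\qquad
D:=\{(0,0,0),(1,0,0),(2,0,0),(2,1,0),(2,2,0),(2,2,1)\}.
\]
The set $H$ occurs when the three centers sum to $0$.

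\medskip\noindent\emph{Case 1: the values lie in $D$ or $-D$, or they lie in $H$ and miss some $e_i$ and some $-e_j$.}
In the last situation we may assume $i=2$ and $j\in\{2,3\}$. Up to additive constants the values are then among
\[
(0,-1,-1),\quad -e_{5-j},\quad 0,\quad e_3,\quad (0,1,1).
\]
So in every situation we can choose the additive constants to obtain a random vector $\rho\in\Z^3$ whose support is a chain in the coordinatewise order, and whose coordinates each take at most three consecutive values.

Add to $Y$ a new vertex $o$ and all six edges on $\{o,x_1,x_2,x_3\}$. Extend $z$ to $o$ so that $z_{x_i}-z_o=\mathbb{E}\rho_i$. Give each new edge the one-point interval formed by its odd probability under the potential $(0,\rho)$. The edges of $Y$ keep their intervals from $(z,t)$.

We claim that~\eqref{eq:cycle} holds. If a new edge is a chord of a cycle, then the inequality for that cycle follows by adding inequalities for the two shorter cycles, because $\omega(0)+\omega(1)=1$ on the chord. Cycles in $Y$ and cycles of new edges satisfy~\eqref{eq:cycle}. It remains to consider a path of $Y$ together with one edge $p_i$. Its inequalities hold if $p_i$ is given the value $t_{p_i}$. They also hold for the value $\tau_i$, since all edges of $Y$ are heavy and the numbers $\tau(z(e))$ form a parity metric. The actual value is between these two, which proves the claim.

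Now apply Lemma~\ref{lem:extend}, and then Lemma~\ref{lem:root} to $Y$ together with parity edges $ox_1,ox_2,ox_3$. We obtain a rounding on $Y$ whose values on the terminals are supported on a chain and have the same marginals as $\rho$. A law supported on a chain is determined by its marginals. So this rounding can be combined with $\pi$, a contradiction.

\medskip\noindent\emph{Case 2: the values lie in $H$ and include $e_1,e_2,e_3$ or $-e_1,-e_2,-e_3$.}
Let $\pi^1,\pi^2,\pi^3$ be corresponding outcomes of $\pi$. Below, $\{i,j,k\}=\{1,2,3\}$. On $p_i$, the outcome $\pi^i$ takes a value $\kappa_i$, while $\pi^j$ and $\pi^k$ take the two values $\kappa_i\pm1$. In particular $s_i\ne\tau_i$. Moving $s_i$ toward $\tau_i$ changes only the weight $\omega_{p_i}(\kappa_i\bmod2)$. By the choice of $s_i$, some inequality~\eqref{eq:cycle} is therefore tight, for a cycle $C_i$ of $X'$ through $p_i$ with $\ell_{p_i}\equiv\kappa_i\pmod2$.

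Every outcome of $\pi$ has an edge $e\in C_i$ with $\pi(e)\not\equiv\ell_e$, and the expected number of such edges is at most $\sum_e\omega_e(\ell_e)=1$. So every outcome has exactly one, and $\Pr[\pi(e)\not\equiv\ell_e]=\omega_e(\ell_e)$ for all $e\in C_i$. It follows that a heavy edge $e\in C_i$ takes at most one value of parity $\ell_e$. Otherwise it takes two values $\kappa\pm1$, and
\[
\Pr[\pi(e)=\kappa]<1-|z(e)-\kappa|\le\omega_e(\ell_e),
\]
where the last inequality holds because the interval of $e$ contains $\tau(z(e))$.

For $\pi^j$ and $\pi^k$, the edge of wrong parity in $C_i$ is $p_i$. For $\pi^i$ it is another edge $g_i$. Thus $\pi^j$ and $\pi^k$ have the same parity on all of $C_i$, so $C_i$ avoids $p_j$ and $p_k$. Call an edge of $X$ \emph{steady} if it is heavy and has the same value in $\pi^1,\pi^2,\pi^3$, or if it is special and has the same parity in all three. All light edges and all edges of $C_i-p_i-g_i$ are steady. Let $\Pi_i$ be the component of $x_i$ in the subgraph of steady edges. The $\Pi_i$ are disjoint, because the parity on $p_i$ is not the same in all three outcomes. Hence $g_i$ joins $\Pi_j$ and $\Pi_k$.

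We take a minor of $X^*$. In each $\Pi_i$, contract the steady heavy edges and make the steady parity edges light. Discard the rest of $X$, except for $g_1,g_2,g_3$. This is possible because no light edge leaves a $\Pi_i$. Then delete edges of light cycles, so that each $\Pi_i$ becomes a light tree containing $x_i$. For each $i$,
\begin{equation}\label{eq:side}
\text{$g_i$ is a parity edge, or one of its ends is not a terminal.}
\end{equation}
Otherwise $x_j$ and $x_k$ were joined by a path consisting of the heavy edge $g_i$ and steady heavy edges. The outcomes $\pi^j$ and $\pi^k$ agree on this path, but they differ on $p_i$.

Call $\Pi_i$ \emph{shared} if its paths from $x_i$ to the ends of $g_j$ and $g_k$ begin with the same edge. A shared tree contracts to one light edge, with $x_i$ at one end and $g_j,g_k$ at the other. If neither $\Pi_j$ nor $\Pi_k$ is shared, then~\eqref{eq:side} lets us turn $g_i$ into a parity edge $x_jx_k$. Indeed, either $g_i$ is a parity edge already, or we keep the first edge of a tree path from a terminal to $g_i$. In both cases we contract the tree edges that are not kept.
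\begin{itemize}[nosep]
\item If no tree is shared, we obtain three parity edges, and hence $G_7$.
\item If at least two trees are shared, we contract the third and obtain $G_6$.
\item If only $\Pi_1$ is shared, we obtain a light edge $x_1c$, heavy edges $cx_2,cx_3$, and a parity edge $x_2x_3$. Making the last one light and contracting $ax_2$ and $bx_3$ gives $G_3$.
\end{itemize}
Each outcome contradicts the safety of $G$.
\end{proof}

\section{Planarity}\label{sec:planar}

In this section we show that $G$ satisfies the hypothesis of Lemma~\ref{lem:face}, which completes the proof of Theorem~\ref{thm:round}.

Two disjoint edges are \emph{aligned} if all cycles through both traverse them in the same relative direction. The following fact goes back to Duffin~\cite{Duffin}.

\begin{lemma}\label{lem:duffin}
If two disjoint edges $h$ and $f$ of a graph are not aligned, then there is a model in which $h$ joins $U_1$ to $U_2$ and $f$ joins $V_1$ to $V_2$.
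\end{lemma}

\begin{proof}
Let $h=rs$ and $f=xy$. There are disjoint paths $P_1$ from $r$ to $x$ and $P_2$ from $s$ to $y$, and disjoint paths $Q_1$ from $r$ to $y$ and $Q_2$ from $s$ to $x$. We use induction on the number of edges. Let $rv$ be the first edge of $Q_1$. If $v\notin P_1\cup P_2$, or if $rv$ is an edge of $P_1$, contract it. Otherwise, if $v\in P_1$, reroute $P_1$ through $rv$ and delete its old first edge. So we may assume $v\in P_2$, and likewise that the second vertex of $Q_2$ is on $P_1$. Then $(\{r\},\{s\},P_1-r,P_2-s)$ is the required model.
\end{proof}

\begin{lemma}\label{lem:grow}
Fix an edge $f$ and a vertex set $S$. Among the models in which $f$ joins $V_1$ to $V_2$, both $U_1$ and $U_2$ meet $S$, and $W:=V_1\cup V_2$ avoids $S$, take one with $W$ maximal. Then all neighbors of $W$ lie in $U_1\cup U_2\cup S$. If $U_i$ contains a neighbor of $W$ outside $S$, then it contains no other neighbor of $W$.
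\end{lemma}

\begin{proof}
A neighbor outside $U_1\cup U_2\cup S$ could be added to $V_1$ or $V_2$. If the second claim fails, then $U_i$ contains distinct vertices $u_1,u_2$, not both in $S$, with $u_j$ adjacent to $V_j$. A minimal tree in $U_i$ that contains $u_1$, $u_2$ and a vertex of $S$ has a leaf $u_j\notin S$. Move this leaf to $V_j$ and replace $U_i$ by the rest of the tree. This enlarges $W$.
\end{proof}

An \emph{anchor} of $G$ is a light component with at least one edge, or a parity edge that meets no light edge. By Lemma~\ref{lem:basic}, an anchor is an induced tree.

\begin{lemma}\label{lem:aligned}
Let $h$ be an edge of an anchor $T$, and let $f$ be a special edge disjoint from $T$. Then $h$ and $f$ are aligned.
\end{lemma}

\begin{proof}
If $T$ is a parity edge, we make it light when applying Lemma~\ref{lem:A3}. Suppose that $h$ and $f$ are not aligned, and take a model from Lemma~\ref{lem:duffin}. Apply Lemma~\ref{lem:grow} with the two sides exchanged, to the edge $h$ and the set of ends of $f$. The maximal set it produces has only two neighbors, so by $3$-connectivity its complement consists of the ends of $f$. Thus there is a model in which $h$ joins $U_1$ to $U_2$, and $V_1,V_2$ are the two ends of $f$.

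We can therefore apply Lemma~\ref{lem:grow} to $f$ and $S=V(T)$. Take $W=V_1\cup V_2$ maximal, and extend $U_1,U_2$ along $T$ so that they cover $T$. By Lemma~\ref{lem:A3}, some light edge $g$ joins $W$ to a vertex $u\notin W$. Then $u\notin T$, and we may assume $u\in U_1$. So $u$ is the only neighbor of $W$ in $U_1$, and it is adjacent to both $V_1$ and $V_2$. All neighbors of $W$ in $U_2$ are in $T$, since otherwise two vertices would separate $W$ from $T$.

Let $K$ be the component of $G-T$ that contains $W$. Both $R:=K-W$ and $J:=G-K$ are connected, and no light edge leaves $K$. Let $N_W$ and $N_R$ be the sets of neighbors of $W$ and $R$ in $T$. They are nonempty. Two disjoint paths in $J$ from $N_W$ to $N_R$ would form a model with $W$ and $R$, to which Lemma~\ref{lem:A3} applies by means of $g$. So one vertex $m$ meets all such paths. Then $\{u,m\}$ separates $W$ from $(R\cup N_R)\setminus\{u,m\}$, and $3$-connectivity gives $R=\{u\}$ and $N_R=\{m\}$.

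Since $U_1$ connects $u$ to $T$, we have $m\in U_1$. Hence $U_2$ is a connected subset of $J-m$ that contains $N_W$. Any component of $J-m$ not containing $U_2$ would have $m$ as its only neighbor, so $J-m$ is connected. The vertex $m$ has just one neighbor in $K$, so it has at least two in $J$. Thus $m$ lies in a unique block $L$ of $J$, and $L$ is $2$-connected.

For $v\in J$, let $\bar v$ be the vertex at which the paths of $J$ from $v$ enter $L$. If $v\in N_W$, then $\bar v\ne m$, and $\bar v\in T$ because $T$ connects $v$ to $m$. Let $B_j$ be the nonempty set of all $\bar v$ with $v\in N_W$ adjacent to $V_j$. Suppose $|B_2|\ge2$, and choose $\beta\in B_1$. In $L$ there are two disjoint paths from $\{m,\beta\}$ to $B_2$. Add to each path all vertices $v$ with $\bar v$ on it. The two resulting sets meet $T$ and form a model with $V_1\cup\{u\}$ and $V_2$, contrary to Lemma~\ref{lem:A3}. By symmetry, $B_1=\{\beta_1\}$ and $B_2=\{\beta_2\}$. Moreover $\beta_1\ne\beta_2$, since otherwise $\{u,\beta_1\}$ separates $W$ from $m$.

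Now $L$ is one side of a separation with the terminals $m,\beta_1,\beta_2\in T$. As $T$ has three vertices, it is a light component. As $T$ is an induced tree and $L$ has a cycle, $L$ has an inner vertex. Being $2$-connected, $L$ contracts onto a triangle on the terminals. So does the other side, by contracting $\{m,u\}$ and the two sets $V_j\cup\{v:\bar v=\beta_j\}$. This contradicts Lemma~\ref{lem:triple}.
\end{proof}

Given a cyclic sequence $\Omega$ of distinct vertices of a graph, a \emph{cross} is a pair of disjoint paths whose four ends alternate in $\Omega$ and whose other vertices are not in $\Omega$. We use the two paths theorem~\cite{RS,Seymour,Thomassen} in the following form, which is immediate from~\cite[Theorem~1.4]{KTW}.

\begin{theorem}\label{thm:twopaths}
Suppose that a graph has no cross for $\Omega$. Then it can be drawn in a disk with $\Omega$ on the boundary in order, or it has a separation $(X,Y)$ with at most three terminals such that $\Omega\subseteq V(X)$ and $Y$ cannot be drawn in a disk with the terminals on the boundary.
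\end{theorem}

If two edges are aligned, then after deleting them there is no cross for one of the two cyclic orders of their ends in which both pairs are consecutive. So Theorem~\ref{thm:twopaths} has the following consequence.
\begin{equation}\label{eq:common}
\parbox{0.85\textwidth}{If two edges of $G$ are aligned and every piece that contains neither edge is flat, then $G$ has a plane drawing in which they lie on a common face.}
\end{equation}

\begin{lemma}\label{lem:flat}
Let $f$ and $h$ be edges of disjoint anchors $T_f$ and $T_h$. Then every piece that contains neither $f$ nor $h$ is flat.
\end{lemma}

\begin{proof}
Let $Y$ be a counterexample with the fewest edges, and let $x_1,x_2,x_3$ be its terminals. By Lemma~\ref{lem:clean}, $Y$ has a special edge $g=rs$. If possible, we choose $g$ to be a light edge incident with a terminal. Write $i\to j$ if some path in $Y$ from $x_i$ to $x_j$ traverses $g$ from $r$ to $s$.

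We first show that $i\to j$ and $j\to i$ do not both hold. This is clear if $g$ is incident with $x_i$ or $x_j$. Otherwise let $x_k$ be the third terminal. We claim that one of the two anchors avoids both $x_k$ and the ends of $g$. If $g$ is a light edge at $x_k$, its light component meets at most one of the anchors. If not, then $Y$ has no light edge at a terminal, so the anchors contain no inner vertex of $Y$, and one of them avoids $x_k$. Say that $T_f$ is this anchor. Since $G-x_k$ is $2$-connected, it has a cycle through $f$ and an edge of $Y$. The part of this cycle outside $Y$ is a path from $x_i$ to $x_j$ through $f$. If $i\to j$ and $j\to i$, it can be completed to two cycles showing that $f$ and $g$ are not aligned, contrary to Lemma~\ref{lem:aligned}.

The relation has no cycle $i\to j\to k\to i$ either. Indeed, extend a path for $i\to j$ to a spanning tree of $Y$. According to the side of $g$ on which $x_k$ lies in this tree, we get $k\to j$ or $i\to k$. So we can number the terminals so that $j\to i$ fails whenever $i<j$. If $r=x_k$, then $k\to j$ for both other indices $j$, so $k=1$. Similarly $s$ can only be the terminal $x_3$. Let $\Omega$ be the cyclic sequence $(x_1,r,s,x_3,x_2)$, with equal entries merged.

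We claim that $Y-g$ has no cross for $\Omega$. A cross that joins $x_j$ to $r$ and $s$ to $x_i$, with $i<j$, gives $j\to i$. In every other cross, $r$ and $s$ are inner vertices, one path $P$ joins $x_1$ to $x_3$, and the other joins $r$ or $s$ to $x_2$. By $3$-connectivity, the second path can be augmented to two disjoint paths from $\{r,s\}$ to $V(P)\cup\{x_2\}$, one of which still ends at $x_2$. If that one starts at $r$, we get $2\to1$. If it starts at $s$, we get $3\to2$. This proves the claim.

By Theorem~\ref{thm:twopaths}, either $Y$ is flat, or $Y-g$ contains a piece of $G$ that is not flat. Both contradict the choice of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
By Lemma~\ref{lem:root}, no light component meets all special edges. Suppose first that $G$ has no two disjoint anchors. Then $G$ has no light edge, because a special edge that misses a nontrivial light component either meets another one or is itself an anchor. So the special edges are parity edges that meet pairwise and have no common end, and they form a triangle. The rest of $G$ is a piece, which is flat by Lemma~\ref{lem:clean}. This contradicts Lemma~\ref{lem:face}.

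So there are edges $f$ and $h$ in disjoint anchors $T_f$ and $T_h$. By Lemmas~\ref{lem:aligned} and~\ref{lem:flat} and by~\eqref{eq:common}, $G$ is planar, and $f,h$ lie on a common face $F$. Since $G$ is $3$-connected, its faces do not depend on the drawing, they are bounded by induced cycles, and two of them meet in at most a vertex or an edge. Also, a piece that omits two disjoint edges is flat, because the other side has an inner vertex and can be contracted to a vertex adjacent to the three terminals. Hence, by~\eqref{eq:common}, any two aligned edges share a face.

Let $F_f$ and $F_h$ be the faces other than $F$ that contain $f$ and $h$. By Lemma~\ref{lem:aligned}, every special edge disjoint from $T_h$ lies on $F$ or on $F_h$. These faces meet only in $h$, so two such edges with a common end lie on the same face. Starting from $f$, we see that all edges of $T_f$ lie on $F$, and so do all special edges that meet $T_f$ but not $T_h$. The same holds with $f$ and $h$ exchanged. A special edge that meets both anchors has both ends on $F$, so it lies on $F$.

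Therefore a special edge $g$ that is not on $F$ is disjoint from both anchors, and it lies on $F_f$ and on $F_h$. These two faces are distinct, since no other face shares two edges with $F$. So $f,g,h$ form a cycle of the dual graph, that is, an edge cut of $G$, contrary to Lemma~\ref{lem:basic}. Thus all special edges lie on $F$, and Lemma~\ref{lem:face} gives the final contradiction.
\end{proof}

\section{The three obstructions}\label{sec:proofs}

In this section we prove the theorems of the introduction. The matrices $A_3$ and $A_6$ lack the EJ property, and $A_6$ has no minor equal to $A_3$~\cite{thesis,DP}. We need the corresponding facts for $A_7$, which is THM by Lemma~\ref{lem:encode}.

\begin{proposition}\label{prop:A7}
The matrix $A_7$ does not have the EJ property, and it has no minor equal to $A_3$ or $A_6$.
\end{proposition}

\begin{proof}
Write each parity edge $x_ix_j$ of $G_7$ as a light edge $x_iw_{ij}$ and a heavy edge $w_{ij}x_j$. Impose the nine inequalities
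\[
\pi_a\le\pi_{x_i}\le\pi_b,\qquad \sigma_{ij}:=\pi_{w_{ij}}-\pi_{x_j}-1\ge0 .
\]
Let $z$ be $0$ on the $x_i$, $-\frac13$ on $a$, $\frac13$ on $b$, and $\frac43$ on the $w_{ij}$. Choose all other bounds to have slack at least $1$ at $z$. The nine inequalities have slack $\frac13$. Their normals are the five rows of $A_7$ and the first four unit vectors, up to sign, so they are nonzero and distinct modulo $2$. By~\cite[Lemma~3.2]{DP}, $z\in P'$.

At an integral point, $\pi_{x_i}\equiv\pi_{x_j}\pmod2$ forces $\sigma_{ij}\ge1$. This happens for at least one pair, and for all three pairs if $\pi_a=\pi_b$. So $\sum\sigma_{ij}+2(\pi_b-\pi_a)\ge3$ holds on $P_I$. At $z$ the left-hand side is $\frac73$, so $P'\ne P_I$.

The graph $G_7$ is planar and $G_6$ is not, so $A_6$ is not a minor of $A_7$. By~\cite[Lemmas~4.1--4.4]{DP}, a sequence of operations leading to $A_3$ turns the weighted graph $G_7$ into $G_3$, and the light components change only through contractions. Then two light edges of $G_7$ become disjoint edges of a $K_4$ minor, so two cycles traverse them in different relative directions. This is impossible, because any two parity edges of $G_7$ have a common end.
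\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The three matrices lack the EJ property, and the property passes to minors. Conversely, a graphic THM matrix with none of these minors is encoded by a safe weighted graph, by Lemma~\ref{lem:encode}. It has the EJ property by Theorem~\ref{thm:round} and Lemma~\ref{lem:EJ}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
None of the three matrices is a proper minor of one of them. Their minors are graphic and THM, so Theorem~\ref{thm:main} shows that they are minimal obstructions.

Conversely, a graphic minimal obstruction can be turned into one of the three without deletions, by Theorem~\ref{thm:main}. Suppose that a row is halved along the way, and consider the last such step. Its result is encoded by $G_3$, $G_6$ or $G_7$. In these graphs the light edges form a forest, so every row is a heavy edge, and it lies on a cycle with a light edge. Before the halving, the scaling factors of these two edges had ratio $4$. By the proof of Lemma~\ref{lem:encode}, this is impossible in a THM matrix. So only pivots, permutations and sign changes were used.
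\end{proof}

\section{Open questions}\label{sec:open}

By Theorem~\ref{thm:list}, every minimal obstruction beyond the five matrices of~\cite[Question~6.1]{DP} is not graphic. We do not know whether one exists. Our proof uses the graph both in Lemma~\ref{lem:root} and in the two paths theorem, so the general case needs further ideas. A natural next step is to replace network matrices in Corollary~\ref{cor:network} by arbitrary totally unimodular matrices.

\begin{question}
Let $A$ be obtained from a totally unimodular matrix by multiplying some columns by $2$. Does $A$ have the EJ property whenever it has no minor equal to $A_3$, $A_6$ or $A_7$?
\end{question}

\end{document}
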